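# The phase transition of the Sznajd model on arbitrary networks of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The "two against one" Sznajd dynamics is studied on general networks, with independent initial opinions. We prove that the exit probability tends to a step function on every sequence of connected graphs whose minimum degree diverges, however slowly. No expansion, symmetry or relation between degree and size is assumed. On $d$-regular graphs of any size, a minority of density $p$ wins with probability at most $\exp[-c\,d(1-2p)^2]$ once $d(1-2p)^2\ge C\ln d$. Up to the constant in the exponent, no regular network therefore favours the minority more than the complete graph of the same degree.

## 1 Introduction

In the Sznajd model [1], two agents who agree pass their opinion to a neighbour. The basic observable is the exit probability $P_+(p)$, the chance that everybody finally holds the opinion $+1$ when its initial density is $p$. Simulations on the square lattice show a jump at $p=1/2$ [2]. Slanina and Lavička [3] derived the jump on the complete graph and suggested that this mean-field picture also describes complex networks. Krapivsky and Redner [4] solved the closely related majority rule, and fine limit laws for majority-type protocols on the complete graph are now known [5].

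The geometry does matter. On a ring, simulations and the Kirkwood approximation give a smooth $P_+(p)$ [6]. The simulated curve steepens as the number of neighbours grows [7].

Rigorous results beyond the complete graph concern mostly synchronous relatives of the model. Two-sample voting elects the majority on expanders [8], and local polling does so on suitable random graphs [9]. Mossel, Neeman and Tamuz [10] applied sharp-threshold theory to deterministic majority dynamics on networks with symmetries. The closest result we know without structural assumptions is that of Kang and Rivera [11]. They show that best-of-three voting elects the majority on every graph with $N$ nodes and minimum degree $d=N^{\Omega(1/\log\log N)}$, for a bias of at least $(\log d)^{-C}$.

The proofs in [8,9,11] show that the minority quickly disappears everywhere. This approach is unavailable when $N$ is arbitrarily large compared with $d$ and the network expands poorly. The minority then captures whole regions by chance, and the winner is decided by a long competition between domains.

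We bound the result of that competition without following it. The configurations from which a given sequence of future updates leads to victory of $+1$ form an intersecting family of sets. We show that after a time independent of $N$, *every* intersecting family has small probability. One of our two arguments is related in spirit to the work of Dinur and Friedgut [12] on product measures. The other uses the Widom–Rowlinson gas [13] and a condition of Kotecký–Preiss type [14].

## 2 Formulation of the model and of the results

### 2.1 General scheme

Let $\Gamma$ be a set of $N$ agents, and let $\xi_t\subset\Gamma$ be the set of those holding $+1$. Initially each agent belongs to it independently with probability $p$. We write $\delta=1-2p$.

Each agent $y$ has a Poisson clock of rate one. When it rings, $y$ draws an ordered pair $(i,j)$ of other agents from a distribution $w_y$, and adopts their opinion if they agree. We allow $i=j$. Choosing a uniform $y$ at each discrete step gives the same $P_+$.

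We assume throughout that the system has *spread* $\Delta\ge4$. This means that $i$ takes any given value with probability at most $1/\Delta$, and so does $j$ conditionally on $i$.

In the state $A$, agent $y$ turns to $+1$ and to $-1$ at the respective rates
$$c_y^+(A)=w_y(A\times A),\qquad c_y^-(A)=w_y(A^c\times A^c).$$
Define the stochastic matrix $Q(y,z)=\frac12[w_y(i=z)+w_y(j=z)]$, and put $Q(y,A)=\sum_{z\in A}Q(y,z)$. Then
$$Q(y,z)\le\frac1\Delta,\qquad c_y^+(A)\le\min\Big(1,\frac{2|A|}{\Delta}\Big)Q(y,A),\qquad c_y^-(A)\ge1-2Q(y,A).\tag{1}$$

The system is *balanced* if $\sum_yQ(y,z)=1$ for all $z$. Let $H_y=\{y\}\cup\{z:Q(y,z)>0\}$. We denote by $D$ an upper bound both on $|H_y|$ and on the number of $y$ for which $H_y$ contains a given agent. Note that $D\ge\Delta$.

### 2.2 Rules on a graph

Consider a graph of minimum degree $d\ge5$.

* **Sznajd rule.** Here $i$ is a uniform neighbour of $y$, and $j$ is a uniform neighbour of $i$ other than $y$. Thus $\Delta=d-1$. On a regular graph this amounts to choosing a random adjacent pair, which addresses a random further neighbour of one of its members. On the complete graph it is case I of [3].
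* **Two-sample rule.** Here $i$ and $j$ are independent uniform neighbours of $y$, and $\Delta=d$.

On $d$-regular graphs both rules are balanced, with $D=d^2+1$. The common-neighbour rule of [3] also fits the scheme on a $d$-regular graph in which every edge lies in exactly $\Delta$ triangles. It is then balanced, with $D=d+1$.

### 2.3 Results

The letters $c,C$ denote positive absolute constants.

**Theorem 1.** For every system of spread $\Delta$ and every $p<1/2$,
$$P_+(p)\le\frac{C}{\delta\,(\ln\Delta)^{1/3}}.$$

**Theorem 2.** For every balanced system of spread $\Delta$ and every $p<1/2$ with $\Delta\delta^2\ge C\ln D$,
$$P_+(p)\le e^{-c\Delta\delta^2}.$$

Neither bound involves $N$. The step function and the lower bounds are deduced in Sect. 5.

## 3 Reduction to intersecting families

An update replaces the opinion of $y$ by the majority opinion of $y,i,j$. Applying the same update to two sets therefore preserves both inclusion and disjointness.

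All families of subsets of $\Gamma$ below are increasing, that is, closed under taking supersets. A family is *intersecting* if any two of its members, equal or not, have a common element. We write $\preceq$ for stochastic domination.

Fix all updates after time $t$. The states at time $t$ from which they lead to $\Gamma$ form an intersecting family, because two disjoint sets cannot both evolve into $\Gamma$. This family is independent of $\xi_t$. Hence, for every $t$,
$$P_+(p)\le\max_{\mathcal F\text{ intersecting}}\mathbb P(\xi_t\in\mathcal F).\tag{2}$$

A low density of $\xi_t$ does not by itself make the right-hand side small. A random line of a large projective plane has low density, yet it always belongs to the intersecting family of sets containing a line.

One sufficient condition is the following. Given intensities $\Lambda(B)\ge0$ on nonempty sets $B$, take independently a Poisson number of copies of each $B$, with mean $\Lambda(B)$. Call the resulting sets $B_1,B_2,\dots$ and their union $\Xi_\Lambda$.

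**Lemma 1.** Suppose that $a,u>0$ and $\sum_{B\ni x}\Lambda(B)e^{a|B|}\le u$ for all $x$. Then $\mathbb P(\Xi_\Lambda\in\mathcal F)\le u/a$ for every intersecting $\mathcal F$.

*Proof.* Put $k=1+\lfloor a/u\rfloor$ and $\Lambda'(B)=\Lambda(B)e^{a|B|}$. Take $k$ independent copies of $\Xi_{\Lambda'}$ and condition them to be pairwise disjoint. At most one lies in $\mathcal F$, so by symmetry the first does so with probability at most $1/k\le u/a$. It remains to show that the first copy dominates $\Xi_\Lambda$.

The conditioning weights a configuration of the first copy with union $A$ by $Z(A)$, the probability that the other copies are pairwise disjoint and avoid $A$. Harris' inequality for decreasing events gives
$$Z(A\cup B)\ge Z(A)e^{-(k-1)u|B|}\ge Z(A)e^{-a|B|}.$$
Given the presence or absence of all other sets in the first copy, the odds that $B$ is present are therefore at least $(e^{\Lambda'(B)}-1)e^{-a|B|}$. By convexity this is at least $e^{\Lambda(B)}-1$, the odds under $\Lambda$. Revealing the sets one at a time gives the domination. ∎

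## 4 Solution of the dynamics

### 4.1 Arbitrary networks: proof of Theorem 1

We use the following inequality [15]. For an event $E$ determined by finitely many independent variables $\omega_y$, let $I_y$ be the probability that the conditional probability of $E$, given all variables except $\omega_y$, lies strictly between 0 and 1. If $0<\mathbb P(E)<1$, then
$$\sum_yI_y\ge c\,\mathbb P(E)(1-\mathbb P(E))\ln\frac1{\max_yI_y}.\tag{3}$$

Fix $0<p_0<1/2$ and $\delta=1-2p_0$, and let $k=\lceil2/P_+(p_0)\rceil$. Since $k\le3/P_+(p_0)$, it suffices to prove
$$\ln\Delta\le Ck^3/\delta^3.\tag{4}$$
Define $t$, $K$ and $\gamma$ by
$$e^t=4k/\delta^2,\qquad K=4k/\delta,\qquad\gamma=2te^t/\Delta.$$
We may assume $\gamma\le1/2$, since otherwise (4) is immediate. Let $\nu_p$ be the law of $\xi_t$ for initial density $p$.

**An extremal choice.** Call a tuple of families $(\mathcal F_1,\dots,\mathcal F_k)$ *admissible* if members of families with different indices always intersect. Put $S(p)=\sum_l\nu_p(\mathcal F_l)$. Choose an admissible tuple and $p\in[p_0,1]$ which together maximise
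$$S(p)-K(p-p_0).$$
By (2), some tuple of $k$ equal families has $S(p_0)\ge2$. Since $S\le k$, the maximiser satisfies
$$p<p_0+\delta/4,\qquad S(p)\ge2,\qquad S'(p)\le K.$$

The law $\nu_{1/2}$ is invariant under complementation and dominates $\nu_p$. Thus $\nu_p(\mathcal F_l)+\nu_p(\mathcal F_m)\le1$ for $l\ne m$. After removing a family of largest measure, the remaining measures are each at most $1/2$ and sum to at least 1. We may therefore assume
$$1/k\le\nu_p(\mathcal F_1)\le1/2.\tag{5}$$

**The total influence.** Let the *instruction* $\omega_y$ consist of the initial opinion of $y$, its ringing times in $[0,t]$ and the pairs it draws. Write $\top$ for "start with $+1$ and never ring", and $\bot$ for "start with $-1$ and never ring".

For fixed $y$, let $\eta_p^+$ and $\eta_p^-$ be the set $\xi_t\setminus y$ obtained on replacing $\omega_y$ by $\top$ and by $\bot$. By monotonicity, $\eta^-_p\subset\xi_t\subset\eta^+_p\cup y$. Both special instructions have positive probability, so the influence of $\omega_y$ on $\{\xi_t\in\mathcal F_1\}$ is
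$$I_y=\mathbb P(\eta_p^+\cup y\in\mathcal F_1)-\mathbb P(\eta_p^-\in\mathcal F_1).$$
Differentiate $\nu_p(\mathcal F_1)$ by Russo's formula, and keep in the term of $y$ only the event that $y$ never rings. This gives
$$\sum_yI_y\le e^tS'(p)\le Ke^t.\tag{6}$$
We now show that maximality forces every $I_y$ to be small.

**The effect of $y$ on the others.** We claim that
$$\eta_p^+\preceq\eta^-_{p+\gamma}.\tag{7}$$
For each $z\ne y$, couple the instructions at densities $p$ and $p+\gamma$, using the same updates and ordered initial opinions. The pair equals $(\bot,\top)$ with probability $\gamma e^{-t}=2t/\Delta$. The disjoint event that $z$ ever draws $y$ has probability at most $2t/\Delta$. Exchange the second components between the latter event and an equally probable part of the former. The marginals are unchanged.

Now, for each $z$, either the first instruction is $\bot$, or the second is $\top$, or they have ordered initial opinions and identical updates that never consult $y$. Induction over the updates proves (7).

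**The effect of the others on $y$.** Run the other agents with $y$ frozen at $+1$. Let a passive copy of $y$ follow $\omega_y$, listening to them without affecting them. Let $R$ be the probability, given $(\omega_z)_{z\ne y}$, that this copy holds $+1$ at time $t$. Appendix A shows that
$$\vartheta:=\mathbb P\big(R>1/(2k)\big)\le12e^{8t}/\Delta.\tag{8}$$
Put $\alpha_l=\mathbb P(\eta_p^+\in\mathcal F_l)$ and $\beta_l=\mathbb P(\eta_p^+\cup y\in\mathcal F_l)-\alpha_l$, and let $\beta=\beta_m$ be the largest of the $\beta_l$. The passive copy dominates the true $y$, so $\nu_p(\mathcal F_l)\le\alpha_l+\beta_l/(2k)+\vartheta$. Summing,
$$S(p)\le\sum_l\alpha_l+\beta/2+k\vartheta.\tag{9}$$

**Use of maximality.** Replace $\mathcal F_m$ by $\{A:A\cup y\in\mathcal F_m\}$, and every other $\mathcal F_l$ by $\{A:A\setminus y\in\mathcal F_l\}$. The new tuple is admissible. By (7), its measures at density $p+\gamma$ sum to at least $\sum_l\alpha_l+\beta$. Maximality gives
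$$\sum_l\alpha_l+\beta\le S(p)+K\gamma.\tag{10}$$
Since $4k\le e^t$ and $K\gamma\le e^{3t}/\Delta$, Eqs. (8)–(10) yield
$$\beta\le2(k\vartheta+K\gamma)\le8e^{9t}/\Delta.$$

Each difference $\alpha_l+\beta_l-\nu_p(\mathcal F_l)$ is nonnegative. For $l=1$ it is at least $\mathbb P(\omega_y=\bot)I_y\ge e^{-t}I_y/2$. By (10), the differences sum to at most $K\gamma+k\beta$. Hence $I_y\le6e^{11t}/\Delta$ for every $y$.

Inserting this bound, (5) and (6) into (3), we get
$$Ke^t\ge\frac c{2k}\,(\ln\Delta-11t-\ln6).$$
As $kKe^t=16k^3/\delta^3$, this proves (4). ∎

### 4.2 Balanced networks: proof of Theorem 2

We dominate $\xi_t$ by a Poisson union to which Lemma 1 applies. The generator of the process is
$$\mathcal Lf(A)=\sum_y\big[1_{y\notin A}c^+_y(A)-1_{y\in A}c_y^-(A)\big]\partial_yf(A),\qquad\partial_yf(A)=f(A\cup y)-f(A\setminus y).$$
Call a curve of laws $m_t$ a *supersolution* if $\frac d{dt}m_t(f)\ge m_t(\mathcal Lf)$ for all increasing $f$. Then $m_s(e^{(t-s)\mathcal L}f)$ is nondecreasing in $s$, because $e^{(t-s)\mathcal L}f$ is increasing. A supersolution that dominates the process initially therefore does so at all later times.

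Our $m_t$ will be the law of $A=\zeta\cup\Xi_\Lambda$, where $\zeta$ is an independent product set of density $r$. For increasing $f$ put
$$g(B)=\mathbb E[f(A\cup B)-f(A)],\qquad\Lambda[g]=\sum_B\Lambda(B)g(B).$$
The function $g$ is increasing, $g(\emptyset)=0$, and
$$\frac{\partial\,\mathbb Ef(A)}{\partial\Lambda(B)}=g(B),\qquad\frac{\partial\,\mathbb Ef(A)}{\partial r}=\sum_y\mathbb E[1_{y\notin\Xi_\Lambda}\partial_yf(A)].\tag{11}$$
We also use Mecke's formula [16]: the expectation of a sum over the sets $B_l$ equals the $\Lambda$-weighted sum of expectations with one extra set $B$ inserted. The same holds for ordered pairs, with two insertions.

To measure sets locally, introduce for each $x$ the probability vector $\chi_x=\sum_{n\ge0}2^{-n-1}Q^n(x,\cdot)$. It satisfies
$$\chi_x(x)\ge\tfrac12,\qquad\sum_y\chi_x(y)Q(y,B)\le2\chi_x(B).\tag{12}$$
Balance gives $\sum_yQ(y,B)=|B|$. Finally, fix
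$$\varepsilon=10^{-3},\qquad r_*=10^{-4},\qquad h_0=r_*^2\delta^2\Delta/256.$$

**First stage: lowering the background.** If $p\le r_*$, take $t_0=0$, $r=r_*$ and $\Lambda=0$, and skip this stage. Otherwise start from $r=p$ and $\Lambda=0$. Put
$$v=r(1-r)(1-2r),\qquad\phi_y=(1-r)c^+_y-rc_y^-.$$
For $r\in[r_*,p]$ we have $v\ge r_*\delta/2$.

The function $\phi_y$ is increasing, and adding an agent $z$ changes it by at most $2Q(y,z)$. These bounds satisfy $\sum_z4Q(y,z)^2\le4/\Delta$. Also $\mathbb E\phi_y(\zeta)=-v\,w_y(i\ne j)\le-3v/4$. For the increasing event $E_y=\{\phi_y(\zeta)>-v/2\}$, McDiarmid's bounded-difference inequality gives
$$\mathbb P(E_y)\le e^{-v^2\Delta/32}\le e^{-2h_0}.$$

In $\mathcal Lf(A)$ the terms with $y\in\Xi_\Lambda$ are nonpositive. Averaging any other term over the state of $y$ in $\zeta$ gives $\phi_y(A)\partial_yf(A)$. Therefore
$$\mathbb E\mathcal Lf(A)\le\sum_y\mathbb E\Big[1_{y\notin\Xi_\Lambda}\partial_yf(A)\Big(-\frac v2+1_{E_y}+2\sum_lQ(y,B_l)\Big)\Big].$$
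In the last two terms we may replace $1_{y\notin\Xi_\Lambda}\partial_yf(A)$ by $[f(A\cup y)-f(A)]/(1-r)$, again by averaging over $y$. Here $1/(1-r)\le2$.

The variable $f(A\cup H_y)$ is independent of $E_y$, while $f(A)$ is positively correlated with $E_y$ by Harris' inequality. Hence
$$\mathbb E\big[1_{E_y}(f(A\cup y)-f(A))\big]\le\mathbb P(E_y)\,g(H_y).$$
By Mecke's formula and (11), we obtain a supersolution by imposing $\dot r=-v/2$ and, for all test functions $g$,
$$\dot\Lambda[g]=2e^{-2h_0}\sum_yg(H_y)+4\sum_{B,y}\Lambda(B)Q(y,B)[g(B\cup y)-g(B)].\tag{13}$$
In words, whole neighbourhoods are created at an exponentially small rate and then grow.

We stop at the time $t_0$ when $r=r_*$. Until then $\frac d{dt}(1-2r)\ge\frac12r_*(1-2r)$. The hypothesis gives $\delta^{-2}\le\Delta\le D$, so
$$t_0\le2r_*^{-1}\ln(1/\delta)\le r_*^{-1}\ln D.$$

Apply (13) to $\Phi(B)=\chi_x(B)e^{a|B|}$, with $a=\varepsilon e^{-8t}/D$. By (12), growth and the change of $a$ together contribute, for each $B$, at most
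$$\Phi(B)\big[-8a|B|+4|B|(e^a-1)+8e^a\big]\le9\Phi(B).$$
Creation contributes at most $3De^{-2h_0}$ in total. Thus at time $t_0$,
$$\sum_B\Lambda(B)\chi_x(B)e^{a_0|B|}\le De^{9t_0-2h_0},\qquad a_0=\varepsilon e^{-8t_0}/D.\tag{14}$$

**Second stage: dissolving the background.** Restart the time at zero. Represent $\zeta$ by singletons of intensity $-\ln(1-r_*)$ and add them to $\Lambda$, so that now $A=\Xi_\Lambda$.

For flips to $+1$ use $c_y^+(A)\le\sum_lc_y^+(B_l)+\sum_{l\ne m}w_y(B_l\times B_m)$. Their contribution to $\mathbb E\mathcal Lf(A)$ is at most
$$\sum_{B,y}\Lambda(B)c^+_y(B)[g(B\cup y)-g(B)]+\sum_{B,B',y}\Lambda(B)\Lambda(B')w_y(B\times B')[g(B\cup B'\cup y)-g(B\cup B')].$$

For flips to $-1$ keep only the agents covered by exactly one $B_l$. Put $e_y(B,B')=c_y^-(B)-c_y^-(B\cup B')$, the probability that the pair drawn by $y$ avoids $B$ and meets $B'$. Then $c_y^-(A)\ge c_y^-(B_l)-\sum_{m\ne l}e_y(B_l,B_m)$. These flips contribute at most
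$$\sum_{B}\sum_{y\in B}\Lambda(B)\Big\{c_y^-(B)[g(B\setminus y)-g(B)]+\sum_{B'}\Lambda(B')e_y(B,B')[g(B\cup B')-g((B\setminus y)\cup B')]\Big\}.$$

Let $M$ be whichever of $B,B'$ has more elements, with $M=B$ in a tie. In either case, the last square bracket is at most
$$[g(B\cup B')-g(M)]+[g(B)-g(B\setminus y)].$$
For the first part we use $e_y(B,B')\le2Q(y,B')$. For the second we use $\sum_{B'}\Lambda(B')e_y(B,B')\le c_y^-(B)/10$, which holds provided that
$$\sum_{B\ni z}\Lambda(B)\le1/20\quad\text{for all }z.\tag{15}$$

As long as (15) holds, we therefore get a supersolution from
$$\begin{aligned}\dot\Lambda[g]={}&\sum_{B,y}\Lambda(B)\Big\{c_y^+(B)[g(B\cup y)-g(B)]+\tfrac9{10}c_y^-(B)[g(B\setminus y)-g(B)]\Big\}\\&+\sum_{B,B',y}\Lambda(B)\Lambda(B')\kappa_y(B,B')[g(B\cup B'\cup y)-g(M)],\end{aligned}\tag{16}$$
where $\kappa_y(B,B')=w_y(B\times B')+2\cdot1_{y\in B}Q(y,B')$. Imposed for all $g$ with $g(\emptyset)=0$, this is a finite polynomial system of differential equations. Each loss term of $\Lambda(B)$ is proportional to $\Lambda(B)$, and the total mass does not increase. It therefore has a global nonnegative solution.

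Small sets evaporate under (16), whereas large sets may grow. We capture both effects with the weight
$$W(n)=\min\{e^n,e^{h+an}\},\qquad h=h_0-3t,\qquad a=a_0e^{-2t/3},$$
and put
$$U(t)=\max_x\sum_B\Lambda(B)\chi_x(B)W(|B|),\qquad T=h_0/8.$$
If the constant $C$ in the theorem is large enough, then
$$\ln(1/a_0)\le h_0/200,\qquad De^{9t_0-h_0}\le\varepsilon/2.$$
It follows that $e^{-h}\le a$ on $[0,T]$. By (14), also $U(0)\le-e\ln(1-r_*)+\varepsilon/2<\varepsilon$. From these two facts, Appendix B derives
$$U(t)\le\varepsilon e^{-3t/4},\qquad0\le t\le T.\tag{17}$$

Since $W(n)\ge e^{an}$, Eq. (12) gives $\sum_{B\ni x}\Lambda(B)e^{a|B|}\le2U$. In particular, (15) holds throughout. The essential point is that $U$ decays faster than $a$. Equation (2) at time $t_0+T$ and Lemma 1 give
$$P_+(p)\le\frac{2U(T)}{a(T)}\le\frac{e^{-T/12}}{a_0}\le e^{-h_0/96+h_0/200}\le e^{-h_0/200}.\qquad∎$$

## 5 Comparison with solvable networks

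We return to the Sznajd and two-sample rules on a connected graph of minimum degree $d$.

**The step function.** Under the two-sample rule any neighbour can be copied, so consensus is reached almost surely. Under the Sznajd rule an edge with agreeing ends can convert the whole graph, and every flip leaves such an edge behind. Consensus therefore fails only if the initial state is a proper two-colouring, which has probability at most $2\cdot4^{-d}$. By the symmetry of the two opinions,
$$1-2\cdot4^{-d}\le P_+(p)+P_+(1-p)\le1.$$
Together with Theorem 1, this shows that along any sequence of connected graphs with $d\to\infty$,
$$P_+(p)\to\theta(p-1/2)\qquad(p\ne1/2).\tag{18}$$

**The degree must diverge.** Take the Sznajd rule on the complete bipartite graph $K_{d,N-d}$, with $N\ge2d$. Every persuading pair meets the side with $d$ nodes. If that side and one further agent start with $+1$, nobody ever turns to $-1$, and $+1$ wins. Thus $P_+(p)\ge p^{d+1}$ for all such $N$. No fixed lower bound on the degree guarantees (18).

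**The exponent is optimal.** On the complete graph with $N=d+1$ nodes, symmetry and monotonicity show that $+1$ wins with probability at least $1/2$ from any state with $|A|\ge N/2$. The central binomial term gives
$$P_+(p)\ge\frac{\sqrt p}{2(N+1)}(1-\delta^2)^{N/2}.$$
Combining this with Theorem 2, for $C\sqrt{(\ln d)/d}\le\delta\le1/2$ we have
$$e^{-2d\delta^2}\le\sup_GP_+(p)\le e^{-cd\delta^2}.\tag{19}$$
The supremum runs over connected $d$-regular graphs of all sizes.

## 6 Conclusions

The transition found in [3] on the complete graph occurs on all connected networks of diverging minimum degree, when all agents are addressed at the same rate. These include networks with hubs, bottlenecks and long-lived minority domains. For regular networks, Eq. (19) gives the order of the worst-case exponent. It applies, uniformly in the linear size, to long-range rings and to high-dimensional periodic lattices.

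Three questions remain. Theorem 2 confines the transition on regular graphs to a window of width $O(\sqrt{(\ln d)/d})$, whereas the window of the complete graph has width of order $d^{-1/2}$. We do not expect the rate in Theorem 1 to be optimal. Finally, our bounds do not establish the jump seen in [2] on a lattice of fixed dimension and range.

## Appendix A: The passive agent

We prove (8). Take two passive copies of $y$ with independent instructions and the same environment. The probability that the first holds $+1$ at time $t$ is $\mathbb ER$, and the probability that both do is $\mathbb ER^2$.

Trace their opinions backward in time. Each lineage persists and, at rate one, adds the two agents it consults. Call it a collision when an added agent is $y$ or has been found before. Until a collision, the exploration is a branching process. Its size $X$ starts at 2 and jumps by 2 at rate $X$. Hence
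$$\frac d{ds}\mathbb EX^2=\mathbb E[X(4X+4)]\le6\,\mathbb EX^2.$$
Each added agent takes any specified value with conditional probability at most $1/\Delta$. A collision thus has probability at most $\mathbb EX_t^2/\Delta\le4e^{6t}/\Delta$.

In the branching process the two roots are independent. Each holds $+1$ with probability $r(t)$, where $\dot r=-r(1-r)(1-2r)$ and $r(0)=p$. So $\mathbb ER$ and $\mathbb ER^2$ differ from $r(t)$ and $r(t)^2$ by at most $4e^{6t}/\Delta$, and
$$\mathbb E(R-r(t))^2\le12e^{6t}/\Delta.$$
Solving the equation for $r$ and using $1-2p\ge\delta/2$, we find
$$r(t)\le\frac{r(t)(1-r(t))}{(1-2r(t))^2}=e^{-t}\frac{p(1-p)}{(1-2p)^2}\le\frac{e^{-t}}{\delta^2}=\frac1{4k}.$$
Chebyshev's inequality and $4k\le e^t$ give (8).

## Appendix B: Decay of the weighted intensity

We prove (17). Suppose that $U\le\varepsilon$ at the time considered. Fix $\chi=\chi_x$, and write $n=|B|$ and $\Psi(B)=\chi(B)W(n)$.

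Call $n$ *small* if $n\le h+an$, and *large* otherwise. Put $\lambda(n)=1$ in the first case and $\lambda(n)=a$ in the second. Then
$$W(n+l)\le e^{\lambda(n)l}W(n)\quad(l\ge-1),\qquad\sum_{B\ni z}\Lambda(B)W(|B|)\le2U.\tag{B.1}$$

**The quadratic term of (16).** For $1\le s\le m$,
$$W(m+s+1)-W(m)\le e\,\lambda(m)W(m)W(s),\qquad W(m+s+1)\le e\,\lambda(s)W(m)W(s).$$
If $s$ is small, both follow from (B.1), together with $e^{\lambda(s+1)}-1\le\lambda e^{s+1}$ for $0\le\lambda\le1$. If $s$ is large, so is $m$, and we use $e^{a(s+1)}\le e^{1-h}W(s)\le e\,aW(s)$.

Consequently, with $n'=|B'|$,
$$\Psi(B\cup B'\cup y)-\Psi(M)\le e\,W(n)W(n')\big[\lambda(n)\chi(B)+\lambda(n')\chi(B')+\chi(y)1_{y\notin B\cup B'}\big].$$
Furthermore, $\sum_y[\kappa_y(B,B')+\kappa_y(B',B)]=\sum_{z\in B,z'\in B'}q(z,z')$, where
$$q(z,z')=\sum_y[w_y(z,z')+w_y(z',z)]+2Q(z,z')+2Q(z',z).$$
By balance, every row of $q$ sums to 6. Only the part $w_y(B\times B')$ of $\kappa_y$ multiplies $\chi(y)1_{y\notin B\cup B'}$. By (B.1), the quadratic term contributes at most
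$$12e\,U\,\Lambda[\lambda n\Psi]+4e\,U^2\le33\varepsilon\,\Lambda[\lambda n\Psi]+11U^2.\tag{B.2}$$

We now add, for each $B$, the linear terms of (16), the explicit time derivative of $W$, and the first term of (B.2).

**Small sets.** Here $n\le2h_0\le\varepsilon\Delta$. By (1), $c_y^+(B)\le2\varepsilon Q(y,B)$ and $c_y^-(B)\ge1-2\varepsilon$. Using (12) and (B.1), the total is at most $\Psi(B)$ times
$$2\varepsilon(e-1)n+4e\varepsilon-\tfrac9{10}(1-2\varepsilon)\big[(1-e^{-1})n+e^{-1}\big]+33\varepsilon n.$$
The square bracket is at least $(n+1)/2$. The whole expression is therefore at most $-\frac9{20}(n+1)+50\varepsilon n\le-\frac45$.

**Large sets.** Balance and (1) give
$$\sum_{y\notin B}c_y^+(B)\le\sum_{y\notin B}Q(y,B)=\sum_{y\in B}[1-Q(y,B)]\le\frac n2+\frac12\sum_{y\in B}c_y^-(B).$$
So the drift of $|B|$ under the linear terms is at most $n/2$, and their total jump rate is at most $2n$. Use $e^{\pm a}-1\le\pm a+a^2$, Eq. (12) and $a\le\varepsilon$. The total is at most $\Psi(B)$ times
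$$-3-\tfrac23an+\tfrac12an+2a^2n+2e^a+33\varepsilon an\le-3+2e^a\le-\tfrac45.$$

Thus $\frac d{dt}\Lambda[\Psi]\le-\frac45\Lambda[\Psi]+11U^2$ for every $x$ and almost every $t$. Hence $\dot U\le-\frac34U$ almost everywhere while $U\le\varepsilon$. Since $U(0)<\varepsilon$, this condition persists on $[0,T]$, and (17) follows.
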